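\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Parity}{Parity}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\ch}{\mathrm{ch}}
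\newcommand*{\triv}{\mathrm{triv}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ux}{{\underline{x}}}
\newcommand*{\uy}{{\underline{y}}}
\newcommand*{\uw}{{\underline{w}}}
\newcommand*{\pre}[2]{{}_{#1}{#2}}

\title{A direct approach to one-sided singular Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of Abe: one-sided singular Soergel bimodules categorify the spherical module, and they describe parity sheaves on partial flag varieties.
The proofs do not rely on the regular case, and they need no condition on how the parabolic subgroup acts.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cH$ be the Hecke algebra of a Coxeter system $(W,S)$.
Soergel \cite{Soe} categorified $\cH$ by bimodules built from a reflection faithful representation, and Williamson \cite{Wil} developed the singular version of this theory.
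The representations which occur in modular representation theory are often not faithful.
For these one has the parity sheaves of Juteau--Mautner--Williamson \cite{JMW}, the diagrammatic category of Elias--Williamson \cite{EW16}, and Abe's bimodules with a prescribed decomposition over the field of fractions \cite{Abe21}.

In \cite{Abe23}, Abe attached to suitable subsets $I\subset S$ a category $\pre{I}{\cS}$ of one-sided singular bimodules.
He classified its indecomposable objects, computed its Grothendieck group and compared it with parity sheaves.
His proof of the classification constructs a pull-back functor, shows that it preserves Soergel bimodules by studying the structure algebra of a moment graph, and then appeals to the regular case, which was settled with light leaves in \cite{Abe21}.
The comparison with parity sheaves uses in addition a Hom formula on each side and a reduction to the residue field by double leaves.
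The two-sided theory \cite{Abe25} also proceeds by pulling back to the regular case.
More recently, Fell \cite{Fell} gave a diagrammatic model and derived the categorification theorem for it from a double leaves basis.

The purpose of this paper is to prove the theorems of \cite{Abe23} without these tools.
We keep the conditions imposed there on the realization $V$ of $(W,S)$, including the existence of braid morphisms (Assumption~\ref{ass:braid}).
The coefficient ring $\K$ is a complete local noetherian domain.

\begin{thm}[Theorems~\ref{thm:class} and \ref{thm:cat}]\label{thm:A}
Let $I$ be any subset of $S$.
\begin{enumerate}
\item Up to isomorphism and shift, the indecomposable objects of $\pre{I}{\cS}$ are parametrized by $W_I\backslash W$.
\item The character map is an isomorphism of right $\cH$-modules $[\pre{I}{\cS}]\simeq\triv_I\otimes_{\cH_I}\cH$.
\end{enumerate}
\end{thm}

Suppose now that $V$ comes from a Kac--Moody group $G$ with Borel subgroup $B$.

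\begin{thm}[Theorem~\ref{thm:equiv}]\label{thm:B}
If $W_I$ is finite, equivariant cohomology is an equivalence $\Parity_B(P_I\backslash G)\simeq\pre{I}{\cS}$ which takes convolution to the tensor product.
\end{thm}

In \cite{Abe23}, it is assumed that $W_I$ is finite and acts faithfully, that its roots satisfy the GKM condition, and that the symmetric algebra of $V$ is free over the $W_I$-invariants.
For Theorem~\ref{thm:B}, the torsion primes of the Levi subgroup are also inverted.
The two theorems above do not need these conditions.
The detailed statements in \cite{Abe23} also contain assertions on pull-back functors.
We prove these under the original hypotheses (Theorems~\ref{thm:pull} and \ref{thm:equiv} (4)); nothing else depends on them.

Both proofs are inductions which use the self-adjointness of $-\otimes B_s$.
For Theorem~\ref{thm:A}, call a morphism admissible if every morphism from a Bott--Samelson object to its target lifts along it.
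By adjointness, $-\otimes B_s$ preserves admissible morphisms.
A calculation in rank one shows that the projection of a reduced Bott--Samelson object to its top stalk is admissible (Proposition~\ref{prop:lift}).
Filtrations, characters and the classification follow from this, for all $I$ at once.
In particular, the categorification theorem of \cite{Abe21} is obtained as the case $I=\emptyset$.
For Theorem~\ref{thm:B}, adjointness and Yoneda's lemma reduce full faithfulness to morphisms into a skyscraper sheaf, where it holds by parity.
This proof does not use Theorem~\ref{thm:A}.

Several ideas are borrowed.
The three cases in Proposition~\ref{prop:lift} are those of Libedinsky's light leaves algorithm \cite{Lib} and of its spherical variant \cite{Fell}.
We use them to prove a lifting property directly, so that no basis of a morphism space and no comparison of graded ranks is required.
Splitting off a summand at a maximal point of the support goes back to \cite{Soe}, and so does the use of adjointness to compute morphisms.
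Inductions of the latter kind are used for monodromic sheaves on full flag varieties in \cite[Section~7]{LY} and \cite[Section~4.6]{San}.

\section{Singular Soergel bimodules}
\subsection{Notation}\label{subsec:notation}
Let $\K$ be a complete local noetherian domain with maximal ideal $\mathfrak{m}$.
Let $V$ be a free $\K$-module of finite rank on which $W$ acts by $s(\lambda)=\lambda-\langle\alpha_s^\vee,\lambda\rangle\alpha_s$ for $s\in S$, where $\langle\alpha_s^\vee,\alpha_s\rangle=2$.
As in \cite{Abe23}, we always suppose that $\alpha_s\ne0$ and that there is $\delta_s\in V$ with $\langle\alpha_s^\vee,\delta_s\rangle=1$.
For each reflection $t$ we choose an expression $t=wsw^{-1}$ and put $\alpha_t=w(\alpha_s)$.

Write $R$ for the symmetric algebra of $V$, with $V$ in degree $2$, and put $Q=\Frac R$.
The shift $(n)$ lowers degrees by $n$.
A module is graded free if it is a finite sum $\bigoplus_iR(n_i)$, and then its graded rank is $\sum_iv^{n_i}$.
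Since $\K$ is local, a graded direct summand of a graded free module is graded free.
Put $\partial_s(f)=(f-s(f))/\alpha_s$.
The ring $R$ is free over its $s$-invariants $R^s$, and the bases $(1,\delta_s)$ and $(-s(\delta_s),1)$ are dual for the pairing $\partial_s(fg)$.

Fix any subset $I\subset S$.
Let $W_I$ be the subgroup it generates, $R^I$ the ring of $W_I$-invariants, and $\Lambda=\Lambda_I=W_I\backslash W$.
The trivial coset is denoted by $e$.
For $x\in\Lambda$, let $x_-$ be its shortest element.
The length, the Bruhat order and the reduced words of cosets are by definition those of their shortest elements.
A subset $A\subset\Lambda$ is closed if $x\le y\in A$ implies $x\in A$, and open if its complement is closed.
We use two standard facts \cite{Deo}.
The projection $W\to\Lambda$ preserves the order.
For $x\in\Lambda$ and $s\in S$, either $xs\ne x$ and $(xs)_-=x_-s$, or $xs=x$ and $x_-s=tx_->x_-$ for some $t\in I$.

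\subsection{A category}\label{subsec:category}
\begin{defn}
An object of $\pre{I}{\cC}$ is a graded free right $R$-module $M$ together with a decomposition $M_Q=M\otimes_RQ=\bigoplus_{x\in\Lambda}M_Q^x$ into subspaces spanned by homogeneous elements of $M$.
A morphism is a right $R$-linear map of degree zero which respects the decompositions.
We put $\Hom^\bullet(M,N)=\bigoplus_n\Hom(M,N(n))$ and call its homogeneous elements \emph{maps}.
\end{defn}

A bijective morphism is an isomorphism.
We write $m^x$ for the $x$-component of $m\in M_Q$, and we put
\[
M^x=\{m^x\mid m\in M\},\qquad M_A=M\cap\bigoplus_{x\in A}M_Q^x,\qquad\supp M=\{x\mid M_Q^x\ne0\}.
\]
Let $R_x$ be the module $R$ with support $\{x\}$.
Then
\begin{equation}\label{eq:homRx}
\Hom^\bullet(M,R_x)=\Hom_R^\bullet(M^x,R).
\end{equation}
We omit the index $I$ when it is empty.

Let $f\in R^I$ act on $M_Q^x$ from the left by $fm=mx_-^{-1}(f)$.
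We call $M$ a \emph{bimodule} if it is stable under this action.
Every map is left $R^I$-linear, so the bimodules form a full subcategory both of $\pre{I}{\cC}$ and of the category defined in \cite[2.2]{Abe23}.
It is closed under direct summands in both.

For $M\in\pre{I}{\cC}$ and a bimodule $N\in\cC$, define $M\otimes N\in\pre{I}{\cC}$ to be $M\otimes_RN$ with $(M\otimes N)_Q^z=\bigoplus_{xy=z}M_Q^x\otimes_QN_Q^y$.
For $J\subset I$, summing the components over the fibers of $\Lambda_J\to\Lambda_I$ defines a functor $\pi_{I,J,*}\colon\pre{J}{\cC}\to\pre{I}{\cC}$, which commutes with $-\otimes N$.

\subsection{Soergel bimodules}
Let $B_s=R\otimes_{R^s}R(1)$.
The map $f\otimes g\mapsto(fg,s(f)g)$ sends the basis $1\otimes1$, $\delta_s\otimes1$ to $(1,1)$, $(\delta_s,\delta_s-\alpha_s)$.
It embeds $B_s$ in $(R_e\oplus R_s)(1)$ and makes it a bimodule in $\cC$.
Put $\theta_sM=M\otimes B_s=M\otimes_{R^s}R(1)$; this functor is exact.
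For $x\in\Lambda$ the same formula gives
\begin{equation}\label{eq:rankone}
\theta_sR_x=\{(a,b)\in R_x\oplus R_{xs}\mid a\equiv b\bmod\alpha_s\}(1).
\end{equation}
Exchanging $a$ and $b$ is an isomorphism $\theta_sR_x\simeq\theta_sR_{xs}$.
We also get an exact sequence
\begin{equation}\label{eq:ses}
0\to R_x(-1)\xrightarrow{\iota}\theta_sR_x\xrightarrow{\rho}R_{xs}(1)\to0,\qquad\iota(a)=(a\alpha_s,0),\quad\rho(a,b)=b.
\end{equation}
Here $\iota$ comes from a natural transformation $M(-1)\to\theta_sM$, namely $m\mapsto m\otimes(\alpha_s,0)$.

\begin{lem}\label{lem:adj}
The functor $\theta_s$ is adjoint to itself.
\end{lem}
\begin{proof}
We have $B_s\otimes B_s=R\otimes_{R^s}R\otimes_{R^s}R(2)$.
The dual bases in \ref{subsec:notation} give the usual bimodule homomorphisms $R_e\to B_s\otimes B_s$ and $B_s\otimes B_s\to R_e$,
\[
1\mapsto\delta_s\otimes1\otimes1-1\otimes1\otimes s(\delta_s),\qquad f\otimes g\otimes h\mapsto f\partial_s(g)h.
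\]
The triangle identities are immediate on the generator $1\otimes1$ of $B_s$.
These homomorphisms are morphisms in $\cC$: the supports lie in $\{e,s\}$, and the left action distinguishes the two components because $s$ acts nontrivially on $R$.
Tensoring with them gives the unit and the counit.
\end{proof}

For a word $\ux=(s_1,\dots,s_l)$, the \emph{Bott--Samelson object} is
\[
\pre{I}{B}_\ux=\theta_{s_l}\cdots\theta_{s_1}R_e=\pi_{I,\emptyset,*}(B_{s_1}\otimes\dots\otimes B_{s_l}).
\]
It contains the element $u=1\otimes\dots\otimes1$.

\begin{defn}[\cite{Abe23}]
The full subcategory $\pre{I}{\cS}\subset\pre{I}{\cC}$ consists of the direct summands of finite direct sums of shifts of Bott--Samelson objects.
\end{defn}

Its endomorphism rings are finite over $\K$, so it is a Krull--Schmidt category.

Let $\ux$ be a reduced word for $x\in\Lambda$.
The components of $\pre{I}{B}_\ux$ are sums of lines indexed by subwords.
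Hence its support lies in $\{y\mid y\le x\}$ and its $x$-component is a line.
Define a map $p_\ux\colon\pre{I}{B}_\ux\to R_x$ recursively by $p_\emptyset=\id$ and
\begin{equation}\label{eq:p}
p_{\uy s}=\rho\circ\theta_s(p_\uy).
\end{equation}
Then $p_\ux(u)=1$, so $p_\ux$ identifies $(\pre{I}{B}_\ux)^x$ with $R_x(\ell(x))$.
Every map from $\pre{I}{B}_\ux$ to an object with support $\{x\}$ factors through $p_\ux$.

The following is \cite[Assumption~3.2]{Abe21}, which is a standing hypothesis of \cite[2.3]{Abe23}.
It holds for Kac--Moody realizations \cite{Abe24}.

\begin{assump}\label{ass:braid}
If $s,t\in S$ are distinct and $st$ has finite order $m$, there is a morphism $B_{(s,t,\dots)}\to B_{(t,s,\dots)}$ in $\cC$ sending $u$ to $u$, where both words have length $m$.
\end{assump}

Two reduced words $\ux,\ux'$ of an element of $W$ are connected by braid moves.
So there is a morphism $\beta\colon B_{\ux'}\to B_\ux$ in $\cC$ with $\beta(u)=u$, which we call a braid morphism.
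It satisfies $p_\ux\beta=p_{\ux'}$, since both sides factor through $p_{\ux'}$ and agree on $u$.

\subsection{Singular Soergel bimodules}
We say that a map $p\colon N\to N'$ is \emph{$M$-surjective} if $\Hom^\bullet(M,N)\to\Hom^\bullet(M,N')$ is onto, and \emph{admissible} if it is $M$-surjective for all $M\in\pre{I}{\cS}$.
It is enough to test this on Bott--Samelson objects.
Composites of $M$-surjective maps are $M$-surjective, and if $pq$ is $M$-surjective then so is $p$.
By Lemma~\ref{lem:adj},
\begin{equation}\label{eq:transfer}
p\text{ is $\theta_sM$-surjective}\iff\theta_s(p)\text{ is $M$-surjective}.
\end{equation}
In particular $\theta_s$ preserves admissible maps.

\begin{prop}\label{prop:lift}
For every $x\in\Lambda$ and every reduced word $\ux$ for $x$, the map $p_\ux$ is admissible.
\end{prop}
\begin{proof}
We ignore shifts.
All $p_\ux$ are $R_e$-surjective, since $p_\emptyset=\id$ and $\Hom^\bullet(R_e,R_x)=0$ for $x\ne e$.
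Suppose that all $p_\ux$ are $M$-surjective.
By \eqref{eq:transfer} and induction, it suffices to show that each $\theta_s(p_\ux)$ is $M$-surjective.

\emph{Case 1: $xs>x$.}
Let $f\colon M\to\theta_sR_x$ be a map.
The word $\ux s$ is reduced for $xs$, so $\rho f=p_{\ux s}g$ for some $g$.
By \eqref{eq:p} and \eqref{eq:ses}, $f-\theta_s(p_\ux)g=\iota h$ for some $h\colon M\to R_x$.
Write $h=p_\ux h'$.
Since $\iota$ is natural, $f=\theta_s(p_\ux)(g+\iota h')$.

\emph{Case 2: $xs<x$.}
Using a braid morphism we may suppose that $\ux=\uy s$, where $\uy$ is reduced for $y=xs$.
The bimodule homomorphism $B_s\to B_s\otimes B_s$, $f\otimes g\mapsto f\otimes1\otimes g$, is a map in $\cC$, as in Lemma~\ref{lem:adj}.
It induces $\tau\colon\theta_s(\pre{I}{B}_\uy)\to\theta_s(\pre{I}{B}_\ux)$.
In the coordinates \eqref{eq:rankone}, $\theta_s(p_\ux)\tau$ sends $b\otimes g$ to $(s(p_\uy(b))g,\,p_\uy(b)g)$.
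So it is $\theta_s(p_\uy)$ followed by the isomorphism $\theta_sR_y\simeq\theta_sR_x$.
By Case~1 it is $M$-surjective, and hence so is $\theta_s(p_\ux)$.

\emph{Case 3: $xs=x$.}
Write $x_-s=tx_-$ with $t\in I$, take a braid morphism $\beta\colon B_{t\ux}\to B_{\ux s}$, and put $q=\theta_s(p_\ux)\beta$.
Before we apply $\pi_{I,\emptyset,*}$, this is a homomorphism of $R$-bimodules $B_{t\ux}\to R_{x_-}\otimes_{R^s}R$ which sends $u$ to the generator $1\otimes1$.
So $q$ is onto.
In $\pre{I}{\cC}$ the object $\theta_tR_e$ has support $\{e\}$, so it is a sum of two copies of $R_e$.
Therefore $\pre{I}{B}_{t\ux}\simeq\pre{I}{B}_\ux\oplus\pre{I}{B}_\ux$.
As $\theta_sR_x$ has support $\{x\}$, we get $q=q'(p_\ux\oplus p_\ux)$ with $q'\colon R_x\oplus R_x\to\theta_sR_x$.
This $q'$ is a surjection between free modules of rank two, hence an isomorphism.
Thus $q$ is $M$-surjective, and so is $\theta_s(p_\ux)$.
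\end{proof}

An \emph{admissible flag} of $N\in\pre{I}{\cC}$ is a chain of subobjects $0=N_0\subset\dots\subset N_r=N$ with exact sequences
\[
0\to N_{i-1}\to N_i\xrightarrow{q_i}R_{x_i}(-d_i)\to0
\]
in which every $q_i$ is admissible.
We call the pairs $(x_i,d_i)$ its labels.
Nothing is required of the order in which the $x_i$ occur.

\begin{lem}\label{lem:flag}
If $N$ has an admissible flag, then so does $\theta_sN$.
Its labels arise by replacing each label $(x,d)$ of $N$ with $(y,d+1)$ and $(ys,d-1)$, where $y=\min\{x,xs\}$.
In particular, every Bott--Samelson object has an admissible flag.
\end{lem}
\begin{proof}
Let $(x,d)=(x_i,d_i)$.
Applying $\theta_s$ to $q_i$ gives an admissible surjection $q\colon\theta_sN_i\to\theta_sR_x(-d)\simeq\theta_sR_y(-d)$ with kernel $\theta_sN_{i-1}$.
The morphism $\rho\colon\theta_sR_y\to R_{ys}(1)$ is admissible.
Indeed, if $ys>y$ this follows from \eqref{eq:p} and Proposition~\ref{prop:lift}, and if $ys=y$ then $\rho$ splits.
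Insert $N'=\Ker(\rho q)$ between $\theta_sN_{i-1}$ and $\theta_sN_i$.
The composite $\rho q$ is admissible.
So is $N'\to\Ker\rho\simeq R_y(-d-1)$, because any lift along $q$ of a map into $\Ker\rho$ takes values in $N'$.
\end{proof}

From now on fix a reduced word $\ux$ for each $x\in\Lambda$.
Given an admissible flag of $N$, lift $p_{\ux_i}$ along $q_i$ to a map $f_i\colon\pre{I}{B}_{\ux_i}\to N_i$, and put $b_i=f_i(u)$.
This element has degree $d_i$, and $b_i^x=0$ unless $x\le x_i$.

\begin{lem}\label{lem:basis}
The elements $b_i^{x_i}$ are linearly independent over $Q$.
For every closed $A\subset\Lambda$, the $b_i$ with $x_i\in A$ form a basis of $N_A$.
\end{lem}
\begin{proof}
We have $b_i\in N_i$, $b_i^{x_i}\in(N_i)_Q$ and $q_i(b_i)=q_i(b_i^{x_i})=1$.
So the $b_i$ are a basis of $N$ and the $b_i^{x_i}$ are a basis of $N_Q$.
Clearly $b_i\in N_A$ if $x_i\in A$.
Conversely, let $m=\sum_ib_ic_i\in N_A$ and let $x$ be any maximal element of $\{x_i\mid c_i\ne0\}$.
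Then $m^x=\sum_{x_i=x}b_i^xc_i\ne0$, so $x\in A$.
As $A$ is closed, it contains every $x_i$ with $c_i\neq0$.
\end{proof}

\begin{thm}\label{thm:class}
\begin{enumerate}
\item For $w\in\Lambda$ there is, up to isomorphism, exactly one indecomposable $\pre{I}{B}(w)\in\pre{I}{\cS}$ which is supported in $\{x\mid x\le w\}$ and satisfies $\pre{I}{B}(w)^w\simeq R_w(\ell(w))$.
\item Every indecomposable object of $\pre{I}{\cS}$ is isomorphic to $\pre{I}{B}(w)(n)$ for a unique pair $(w,n)\in\Lambda\times\Z$.
\item Each of $\pre{I}{B}_\uw$ and $\pi_{I,\emptyset,*}B(w_-)$ is the direct sum of $\pre{I}{B}(w)$ and of shifts of objects $\pre{I}{B}(y)$ with $y<w$.
\end{enumerate}
\end{thm}
\begin{proof}
Decompose $\pre{I}{B}_\uw$ into indecomposables.
Exactly one of them has $w$ in its support.
We call it $\pre{I}{B}(w)$; it has the properties in (1).

Let $M\in\pre{I}{\cS}$ be indecomposable and let $w$ be maximal in $\supp M$.
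We show that $M$ is a shift of $\pre{I}{B}(w)$.
We may suppose that $M$ is a summand of a Bott--Samelson object $N$, with projection $\varepsilon\colon N\to M$.
The set $A=\{x\mid x\not>w\}$ is closed, and $M$ is a summand of $N_A$.
By Lemma~\ref{lem:basis}, $(N_A)^w$ has the basis $\{b_i^w\mid x_i=w\}$.
So its summand $M^w\ne0$ is graded free and is generated by the $\varepsilon(b_i)^w$ with $x_i=w$.
Choose a surjective map $\lambda\colon M\to R_w$, using \eqref{eq:homRx}.
As $\K$ is local, $\lambda\varepsilon(b_i)$ is a unit for some $i$ with $x_i=w$, and we rescale $\lambda$ so that it is $1$.

By Proposition~\ref{prop:lift}, $\lambda=p_\uw g$ for a map $g\colon M\to\pre{I}{B}_\uw$.
Then $p_\uw g\varepsilon f_i(u)=1$, so $g\varepsilon f_i$ has degree zero and fixes $u^w$.
Hence $a=\varepsilon f_ig\in\End(M)$ fixes the nonzero vector $\varepsilon f_i(u^w)$, and $1-a$ is not invertible.
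Since $\End(M)$ is local, $a$ is invertible.
Thus $M$ is a summand of a shift of $\pre{I}{B}_\uw$.
Its support contains $w$, so it is a shift of $\pre{I}{B}(w)$.

The pair $(w,n)$ is determined by the support and the top stalk, which proves (1) and (2).
Both objects in (3) are supported in $\{x\mid x\le w\}$ and have stalk $R_w(\ell(w))$ at $w$, so (3) follows from (2).
\end{proof}

\subsection{Duality}
For $M\in\pre{I}{\cC}$, let $D(M)=\Hom_R^\bullet(M,R)$ with the dual decomposition.
Bott--Samelson objects are self-dual by means of the usual intersection form (cf.\ \cite{EW14}).
It is the multiplication on $R_e$, and it passes from $N$ to $\theta_sN$ by
\begin{equation}\label{eq:form}
\langle m\otimes f,m'\otimes f'\rangle=\partial_s(\langle m,m'\rangle)ff'.
\end{equation}

\begin{lem}\label{lem:form}
This is a perfect symmetric $R$-bilinear form of degree zero, and distinct components are orthogonal.
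\end{lem}
\begin{proof}
Suppose that this holds for $N$.
As the pairing $\partial_s(fg)$ is perfect, $\partial_s\langle\,,\rangle$ is a perfect form on the $R^s$-module $N$, and \eqref{eq:form} is its extension of scalars.
On $(\theta_sN)_Q=(N\otimes R_e)_Q\oplus(N\otimes R_s)_Q$ it is the orthogonal sum of the forms $\langle m,m'\rangle ff'/\alpha_s$ and $-s(\langle m,m'\rangle)ff'/\alpha_s$.
This gives the last assertion.
\end{proof}

Let $N$ be a Bott--Samelson object, and let $(b_i^*)$ be the basis dual to $(b_i)$, so that $b_i^*$ has degree $-d_i$.
If $U$ is open, then $N_U=(N_{\Lambda\setminus U})^\perp$ has the basis $\{b_i^*\mid x_i\in U\}$ by Lemma~\ref{lem:basis}.
Applying this to the open sets $\{y\mid y\ge x\}$ and $\{y\mid y>x\}$, we obtain
\begin{equation}\label{eq:subquot}
N_{\ge x}/N_{>x}\simeq\bigoplus_{x_i=x}R(d_i).
\end{equation}
Passing to summands, $M_{\ge x}/M_{>x}$ is graded free for every $M\in\pre{I}{\cS}$.

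\subsection{Hecke algebras and Hecke modules}
The Hecke algebra $\cH$ has the standard $\Z[v,v^{-1}]$-basis $(H_w)_{w\in W}$, normalized by $(H_s-v^{-1})(H_s+v)=0$.
Let $\cH_I$ be the subalgebra generated by the $H_t$ with $t\in I$, and let $\triv_I$ be its module of rank one on which these act by $v^{-1}$.
The elements $h_x=v^{\ell(x)}\otimes H_{x_-}$, $x\in\Lambda$, are a basis of $\triv_I\otimes_{\cH_I}\cH$.
In each of the cases $xs>x$, $xs<x$ and $xs=x$, the defining relations give
\begin{equation}\label{eq:hecke}
h_x(H_s+v)=vh_y+v^{-1}h_{ys},\qquad y=\min\{x,xs\}.
\end{equation}
Let $[\pre{I}{\cS}]$ be the split Grothendieck group, with $v[M]=[M(1)]$.
The character map of \cite{Abe23} is
\[
\pre{I}{\ch}\colon[\pre{I}{\cS}]\to\triv_I\otimes_{\cH_I}\cH,\qquad\pre{I}{\ch}[M]=\sum_{x\in\Lambda}\grk(M_{\ge x}/M_{>x})h_x.
\]

\begin{thm}\label{thm:cat}
The map $\ch\colon[\cS]\to\cH$ is an isomorphism of algebras, and $\pre{I}{\ch}$ is an isomorphism of right $\cH$-modules.
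\end{thm}
\begin{proof}
By \eqref{eq:subquot}, a Bott--Samelson object with labels $(x_i,d_i)$ has character $\sum_iv^{d_i}h_{x_i}$.
The rule for labels in Lemma~\ref{lem:flag} is the rule \eqref{eq:hecke}.
Therefore
\[
\pre{I}{\ch}[\pre{I}{B}_{(s_1,\dots,s_l)}]=1\otimes(H_{s_1}+v)\cdots(H_{s_l}+v).
\]
By Theorem~\ref{thm:class}, the classes $[\pre{I}{B}_\uw]$, $w\in\Lambda$, are a basis of $[\pre{I}{\cS}]$.
Their characters are unitriangular with respect to the basis $(1\otimes H_{w_-})$, so $\pre{I}{\ch}$ is bijective.
The identity $\pre{I}{\ch}[M\otimes N]=\pre{I}{\ch}[M]\,\ch[N]$ holds for Bott--Samelson objects, and hence in general by linearity.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Pull-back functors}\label{subsec:pull}
This subsection is a supplement, and is not needed for Theorems~\ref{thm:A} and \ref{thm:B}.
Here we impose the conditions of \cite{Abe23} on $I$.

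\begin{assump}\label{ass:I}
The group $W_I$ is finite, $R\simeq\bigoplus_{w\in W_I}R^I(-2\ell(w))$ as a graded $R^I$-module, and the roots of any two distinct reflections of $W_I$ are linearly independent in $V/\mathfrak{m}V$.
\end{assump}

Then $[Q:Q^{W_I}]=\#W_I$, so $W_I$ acts faithfully.
Let $w_I$ be its longest element, put $l=\ell(w_I)$, and let $J\subset I$.
For root data the next lemma goes back to Demazure \cite{Dem}; see also \cite{Abe25}.

\begin{lem}\label{lem:frob}
Let $w_I=s_1\cdots s_l$ and $\partial=\partial_{s_1}\cdots\partial_{s_l}$.
\begin{enumerate}
\item The pairing $\partial(fg)$ is a perfect $R^I$-valued pairing on $R$.
\item $R^J$ is a direct summand of the graded $R^J$-module $R$. In particular it is graded free over $R^I$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
We may suppose that $\#I\ge2$.
A homogeneous basis of $R$ over $R^I$ has one element $f_0$ of degree $2l$, and the others have smaller degree.
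Let $\lambda\colon R\to R^I$ be the coefficient of $f_0$.
By degree, $\partial=c\lambda$ with $c=\partial(f_0)\in\K$.
Denote reduction modulo $\mathfrak{m}$ by a bar, and put $A=R^I/\mathfrak{m}R^I\subset\bar R$.
The Gram determinant of $\lambda(fg)$ has degree $\sum_w(4\ell(w)-2l)=0$.
It is nonzero modulo $\mathfrak{m}$, since $\bar\lambda$ extends to a nonzero linear form on the field extension $\Frac\bar R/\Frac A$.
So it is a unit, and it remains to show that $\bar\partial\ne0$.

The roots are nonzero modulo $\mathfrak{m}$, so we can expand $\bar\partial=\sum_{w\in W_I}c_ww$ with $c_w\in\Frac\bar R$, and $c_{w_I}\ne0$.
By the linear independence of automorphisms, it suffices to show that the image $\Gamma$ of $W_I$ in $\mathrm{GL}(\bar V)$ has order $\#W_I$.
Consider the nonzero $\bar R^\Gamma$-linear operator $\sigma=\sum_{\gamma\in\Gamma}\det(\gamma)\gamma$.
For each of the $l$ reflections $t\in W_I$ it has the left factor $1-t$.
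So its values are divisible by the $l$ pairwise non-proportional linear forms $\bar\alpha_t$, and $\sigma$ vanishes in degrees less than $2l$.
Hence $\sigma=\sigma(\bar f_0)\bar\lambda$, and $\bar\lambda$ is $\bar R^\Gamma$-linear.
For $g\in\bar R^\Gamma$ we get $g=\bar\lambda(g\bar f_0)\in A$.
Thus $\bar R^\Gamma=A$ and $\#\Gamma=[\Frac\bar R:\Frac A]=\#W_I$.

(2)
Write $w_I=w_Jb$, and choose the reduced expression so that $\partial=\partial'\partial''$ accordingly.
For $s\in J$ we have $\partial_s\partial'\partial''=0$ by (1).
The element $b$ occurs in the expansion of $\partial''$, and no other element of $W_Jb$ does, because $b$ is the shortest one.
Collecting the terms in $W_Jb$ gives $\partial_s\partial'=0$.
So $\partial'(R)\subset R^J$, and $f\mapsto c^{-1}\partial'(f\partial''(f_0))$ is an $R^J$-linear retraction onto $R^J$.
\end{proof}

Write $\pi_*=\pi_{I,J,*}$.
For a bimodule $M\in\pre{I}{\cC}$, put $\pi^*M=\pi_{I,J}^*M=R^J\otimes_{R^I}M$.
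By Galois theory, as $y\in\Lambda_J$ runs through the fiber over $x\in\Lambda_I$, the maps $y_-^{-1}\colon Q^{W_J}\to Q$ run once through the extensions of $x_-^{-1}\colon Q^{W_I}\to Q$.
Hence $f\otimes m\mapsto(my_-^{-1}(f))_y$ is an isomorphism $R^J\otimes_{R^I}M_Q^x\simeq\bigoplus_yM_Q^x$.
As in \cite{Abe23}, this defines the decomposition of $\pi^*M$.
It also follows that the left action of $R^J$ distinguishes the components in each fiber.
So for bimodules $N,N'\in\pre{J}{\cC}$,
\begin{equation}\label{eq:fiber}
\Hom(N,N')=\{\varphi\in\Hom(\pi_*N,\pi_*N')\mid\varphi\text{ is left $R^J$-linear}\}.
\end{equation}
Consequently $\pi^*$ is left adjoint to $\pi_*$ on bimodules and commutes with each $\theta_s$.

\begin{prop}\label{prop:pull}
The functor $\pi_{I,J}^*$ sends $\pre{I}{\cS}$ to $\pre{J}{\cS}$.
\end{prop}
\begin{proof}
It is enough to treat $\pi^*R_e=R^J\otimes_{R^I}R$.
By Lemma~\ref{lem:frob} (2) and \eqref{eq:fiber}, this is a summand of $\pi_{J,\emptyset,*}(R\otimes_{R^I}R)$, so we may suppose that $J=\emptyset$.
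Consider the bimodule homomorphism $\psi\colon R\otimes_{R^I}R(l)\to B_{(s_l,\dots,s_1)}$, $f\otimes g\mapsto fug$.
By \eqref{eq:form} we have $\langle fu,f'u\rangle=\partial(ff')$, so the form pulled back along $\psi$ is perfect.
Hence $\psi$ is injective and the target is the direct sum of its image and the orthogonal complement.
The complement is a sub-bimodule, since the left action is self-adjoint by Lemma~\ref{lem:form}.
By \eqref{eq:fiber}, $\psi$ is a split monomorphism in $\cC$.
\end{proof}

The remaining step follows the argument of \cite{Abe23}.

\begin{thm}\label{thm:pull}
For $w\in\Lambda_I$, let $w_+\in\Lambda_J$ be the coset of $w_Iw_-$.
Then $\pi_{I,J}^*(\pre{I}{B}(w))\simeq\pre{J}{B}(w_+)(\ell(w_J)-\ell(w_I))$.
\end{thm}
\begin{proof}
Put $E=\pi^*(\pre{I}{B}(w))$.
As $R^J$ is graded free over $R^I$, $\pi_*E$ is a sum of shifts of $\pre{I}{B}(w)$.
So $(\pi_*E')^w\ne0$ for every nonzero summand $E'$ of $E$.
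But the $(R^J,R)$-bimodule $(\pi_*E)^w=R^J\otimes_{R^I}R_w(\ell(w))$ is indecomposable, being generated by its lowest degree part $\K$.
Hence $E$ is indecomposable.
The coset $w_+$ is maximal in $\supp E$, and $E^{w_+}\simeq R_{w_+}(\ell(w))$.
Since $\ell(w_+)=\ell(w)+\ell(w_I)-\ell(w_J)$, Theorem~\ref{thm:class} gives the result.
\end{proof}

\section{Parity sheaves and singular Soergel bimodules}
\subsection{General notation}
Let $G\supset B\supset T$ be a complex Kac--Moody group with its Borel subgroup and maximal torus.
Let $(W,S)$ be its Weyl group and $V=X^*(T)\otimes_\Z\K$, subject to the conventions of \ref{subsec:notation}.
Thus $R=H_T^\bullet(\mathrm{pt})$.
We identify $B$-equivariant and $T$-equivariant cohomology.

Let $I\subset S$ be such that $W_I$ is finite, and put $\pre{I}{X}=P_I\backslash G$, where $P_I$ is the standard parabolic subgroup.
We identify the $T$-fixed points with $\Lambda$.
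The $B$-orbit $j_x\colon\pre{I}{X}_x\hookrightarrow\pre{I}{X}$ of $x$ is isomorphic to a representation of $T$ of dimension $\ell(x)$, with origin $x$, whose weights are real roots.
The product $e_x\in R$ of these weights is nonzero, because each of them has the form $w(\alpha_s)$.

For $J\subset I$ we have the projection $\pi_{I,J}\colon\pre{J}{X}\to\pre{I}{X}$.
Verdier duality is denoted by $D$.
The convolution of $\cF\in D_B^{\mathrm{b}}(\pre{I}{X})$ and $\cG\in D_B^{\mathrm{b}}(X)$ is $\cF*\cG=m_*(\cF\mathbin{\widetilde\boxtimes}\cG)$, where $m\colon\pre{I}{X}\times^BG\to\pre{I}{X}$ is the action and $\widetilde\boxtimes$ is the twisted external product.
Let $\cE_e$ be the skyscraper sheaf at $e\in\pre{I}{X}$.
For $s\in S$, let $\cE_s$ be $\K[1]$ on the closure of $X_s$, a projective line.

We use the following basic properties of the category $\Parity_B(\pre{I}{X})$ of parity complexes.
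\begin{itemize}
\item[(P1)] It is closed under sums, shifts, summands and $D$.
Each object is supported on finitely many cells and has the form $\cF\oplus\cF'[1]$ with $\cF,\cF'$ even.
For even $\cF$, each $j_x^*\cF$ is a finite sum of even shifts of the constant sheaf.
\item[(P2)] Parity complexes are preserved by convolution, $\pi_{I,J,*}$ and $\pi_{I,J}^*$.
\item[(P3)] Each object is a summand of a finite sum of shifts of complexes $\cE_e*\cE_{s_1}*\dots*\cE_{s_l}$.
\end{itemize}
Here (P1) comes from the definition, and (P2) is \cite[Theorem~4.8, Proposition~4.10]{JMW}.
Property (P3) follows by taking reduced words, because an indecomposable parity complex is determined up to shift by the cell which is dense in its support \cite[Theorem~2.12]{JMW}.
The reference \cite{JMW} is written for fields and complete discrete valuation rings.
For other $\K$ we take these foundations, along with the usual sheaf operations, just as they are taken in \cite[Section~3]{Abe23}.

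The functor $-*\cE_s$ is $q^*q_*[1]$, where $q\colon[\pre{I}{X}/B]\to[\pre{I}{X}/P_{\{s\}}]$ is a $\mathbb{P}^1$-bundle.
Since $q_!=q_*$ and $q^!=q^*[2]$, it is adjoint to itself.

\subsection{Theorem}
\begin{thm}\label{thm:equiv}
Equivariant cohomology defines an equivalence $\pre{I}{\HH}\colon\Parity_B(\pre{I}{X})\to\pre{I}{\cS}$.
For $J\subset I$ there are natural isomorphisms
\begin{enumerate}
\item $\pre{I}{\HH}(\cF*\cG)\simeq\pre{I}{\HH}(\cF)\otimes\HH(\cG)$ for $\cF\in\Parity_B(\pre{I}{X})$ and $\cG\in\Parity_B(X)$;
\item $\pre{I}{\HH}\circ\pi_{I,J,*}\simeq\pi_{I,J,*}\circ\pre{J}{\HH}$;
\item $\pre{I}{\HH}\circ D\simeq D\circ\pre{I}{\HH}$;
\item $\pre{J}{\HH}\circ\pi_{I,J}^*\simeq\pi_{I,J}^*\circ\pre{I}{\HH}$, if $I$ satisfies Assumption~\ref{ass:I}.
\end{enumerate}
\end{thm}

The freeness in Assumption~\ref{ass:I} holds when the torsion primes of the Levi subgroup of $P_I$ are invertible in $\K$ \cite{Dem}.
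So (4) applies under the hypotheses of \cite[Section~3]{Abe23}.

\subsection{The functor $\pre{I}{\HH}$}
Put $\pre{I}{\HH}(\cF)=H_T^\bullet(\pre{I}{X},\cF)$, and let $r_x\colon\pre{I}{\HH}(\cF)\to H_T^\bullet(\cF_x)$ be the restriction to the fixed point $x$.
The following is the standard localization argument.

\begin{lem}\label{lem:loc}
Let $\cF$ be a parity complex.
Then $\pre{I}{\HH}(\cF)$ is graded free, $r_e$ is surjective, and $(r_x)_x$ induces an isomorphism $\pre{I}{\HH}(\cF)\otimes_RQ\simeq\bigoplus_xH_T^\bullet(\cF_x)\otimes_RQ$.
\end{lem}
\begin{proof}
We may suppose that $\cF$ is even.
Starting from $\{e\}$, we add one cell at a time until the support is covered, in such a way that each union $Z=Z'\sqcup\pre{I}{X}_x$ is closed.
By (P1) and the Thom isomorphism, $H_{T,c}^\bullet(\pre{I}{X}_x,\cF)$ is graded free and even, and restriction to $x$ identifies it with $e_xH_T^\bullet(\cF_x)$.
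By induction all terms of the long exact sequence are even, so
\[
0\to H_{T,c}^\bullet(\pre{I}{X}_x,\cF)\to H_T^\bullet(Z,\cF)\to H_T^\bullet(Z',\cF)\to0
\]
is exact.
This sequence is compatible with restriction to fixed points, and $e_x\ne0$.
The three assertions follow by induction.
\end{proof}

This decomposition makes $\pre{I}{\HH}$ a functor to $\pre{I}{\cC}$.
When $H_{P_I}^\bullet(\mathrm{pt})=R^I$, for instance when $I=\emptyset$, this ring acts on $\pre{I}{\HH}(\cF)$, and $f\in R^I$ acts on the stalk at $x$ by $x_-^{-1}(f)$.
So $\pre{I}{\HH}(\cF)$ is then a bimodule in the sense of \ref{subsec:category}, and our functor is that of \cite{Abe23}.
We have $\pre{I}{\HH}(\cE_e)=R_e$.
We also have $\HH(\cE_s)=B_s$ by \eqref{eq:rankone}, since the basis of $H_T^\bullet(\mathbb{P}^1)$ formed by $1$ and the Thom class of the open cell restricts to $(1,1)$ and $(0,\pm\alpha_s)$.

\begin{prop}\label{prop:compat}
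The isomorphisms (1), (2) and (3) of Theorem~\ref{thm:equiv} exist in $\pre{I}{\cC}$.
\end{prop}
\begin{proof}
In each case there is a standard isomorphism of modules.
It suffices to check that it, or its inverse, sends each component into the corresponding one.

(1)
The external product is a natural, associative and unital homomorphism
\[
\kappa\colon\pre{I}{\HH}(\cF)\otimes_R\HH(\cG)\to H_T^\bullet(\pre{I}{X}\times^BG,\cF\mathbin{\widetilde\boxtimes}\cG)=\pre{I}{\HH}(\cF*\cG),
\]
defined for all complexes (cf.\ \cite[Proposition~3.2.1]{BY}).
If $\cF=j_{x!}\K$ and $\cG=j_{y!}\K$, its target is the compactly supported equivariant cohomology of the affine space $\pre{I}{X}_x\times^BByB\simeq\pre{I}{X}_x\times X_y$.
Both sides are then free of rank one, and $\kappa$ is bijective because the product of the Thom classes is the Thom class.
Even complexes are iterated extensions of even shifts of such sheaves.
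The associated long exact sequences break up by parity, so $\kappa$ is bijective for parity complexes by the five lemma.

Let $c\in\pre{I}{\HH}(\cF*\cG)_Q^z$, and let $x\in\Lambda$ and $y\in W$ satisfy $xy\ne z$.
By proper base change $c$ restricts to zero on $m^{-1}(xy)$, and hence at the fixed point $[x,y]$ of this fiber.
The restriction of $\kappa(a\otimes b)$ to $[x,y]$ is $r_x(a)\otimes r_y(b)\in H_T^\bullet(\cF_x)\otimes_RH_T^\bullet(\cG_y)$.
So the $(x,y)$-component of $\kappa^{-1}(c)$ is zero, as required.

(2)
We have $\pre{I}{\HH}(\pi_{I,J,*}\cF)=\pre{J}{\HH}(\cF)$ as modules.
A class in the $x$-component of the left side vanishes on the fibers over the other fixed points.
So it vanishes at each fixed point of $\pre{J}{X}$ which is not over $x$.

(3)
Since $\pre{I}{\HH}(\cF)$ is free and $\cF$ has compact support, equivariant Poincar\'e duality identifies $D(\pre{I}{\HH}(\cF))$ with $\pre{I}{\HH}(D\cF)$.
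The $x$-component of the former is spanned by the image of the transpose of $r_x$.
This transpose is induced by $D(i_{x*}\cF_x)\to D\cF$, where $i_x$ is the inclusion of the point $x$.
The source is supported at $x$, so the image vanishes at all other fixed points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}
We abbreviate $\pre{I}{\HH}$ to $\HH$.
Call $\cG\in\Parity_B(\pre{I}{X})$ \emph{good} if
\[
\HH\colon\Hom(\cF,\cG)\to\Hom(\HH\cF,\HH\cG)
\]
is bijective for all $\cF\in\Parity_B(\pre{I}{X})$.
Sums, shifts and summands of good objects are good.

The object $\cE_e$ is good.
Indeed, $\cF_e$ is a sum of shifts of $\K$, and $H_T^\bullet(\cF_e)=(\HH\cF)^e$ because $r_e$ is surjective.
With \eqref{eq:homRx} we get
\[
\Hom(\cF,\cE_e)=\Hom(\cF_e,\K)=\Hom_R(H_T^\bullet(\cF_e),R)=\Hom(\HH\cF,R_e),
\]
and this composite is the map given by $\HH$.

Let $\cG$ be good and put $\cG'=\cG*\cE_s$.
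The two adjunctions and Proposition~\ref{prop:compat} give bijections
\begin{align*}
\Hom(\cF,\cG')&\simeq\Hom(\cF*\cE_s,\cG)\simeq\Hom(\theta_s\HH\cF,\HH\cG)\\
&\simeq\Hom(\HH\cF,\theta_s\HH\cG)\simeq\Hom(\HH\cF,\HH\cG'),
\end{align*}
natural in $\cF$.
By naturality their composite is $\varphi\mapsto a\circ\HH(\varphi)$, where $a\in\End(\HH\cG')$ is the image of $\id_{\cG'}$.
Its surjectivity for $\cF=\cG'$ shows that $a$ has a right inverse.
A surjective endomorphism of a noetherian module is bijective, so $a$ is an automorphism.
Hence $\cG'$ is good.

By (P3), every object is good, that is, $\HH$ is fully faithful.
It sends $\cE_e*\cE_{s_1}*\dots*\cE_{s_l}$ to $\pre{I}{B}_{(s_1,\dots,s_l)}$.
Since idempotents split in $\Parity_B(\pre{I}{X})$, its essential image is exactly $\pre{I}{\cS}$.

Assertions (1), (2) and (3) are Proposition~\ref{prop:compat}.
Under Assumption~\ref{ass:I}, the functor $\pi_{I,J}^*$ is left adjoint to $\pi_{I,J,*}$ both on parity complexes, by (P2), and on singular Soergel bimodules, by Proposition~\ref{prop:pull}.
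So (4) follows from (2) and the uniqueness of adjoints.\qed

\end{document}
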